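\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rqe}[thm]{Remark}
\newtheorem{ques}{Question}

\title{A Short Proof that Limits of Sphere Packed Graphs are $d$-Parabolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini and Curien proved that local limits of finite graphs packed in $\R^d$, with a uniform root and a bounded ratio between tangent radii, are almost surely $d$-parabolic. We give a short proof from first principles, based on a volume comparison, a greedy choice of balls and the pigeonhole principle. It needs neither the Benjamini--Schramm lemma on supported points nor a limiting packing. It also shows that the extremal length of the paths with $s$ vertices issued from the root grows at least like $(\log s)^{d-1}$, which is the order in $\Z^d$.
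\end{abstract}

\section{Introduction}

Benjamini and Schramm \cite{BS01} used circle packings to show that local limits of finite planar graphs of bounded degree are recurrent. Benjamini and Curien \cite{BC} carried this over to sphere packings in $\R^d$, with $d$-parabolicity in the role of recurrence (Theorem \ref{dpara} below). Their proof has three ingredients. A limiting packing is extracted by compactness. The lemma of \cite{BS01} on $(\delta,s)$-supported points, often called the magic lemma, shows that this packing has at most one accumulation point. Finally, parabolicity is deduced from a criterion for infinite packings \cite{HS,BS13}.

Other routes have been found since. Gurel-Gurevich and Nachmias \cite{GN} avoid the limiting packing in the plane by proving a resistance estimate on finite graphs, for which they use a quantitative form of the magic lemma. Lee \cite{Lee18} covers much more general packings of bounded degree graphs through a multi-scale construction of metrics, which also draws on that lemma. In dimension two there are proofs of a different nature, by mass transport on triangulations \cite{AHNR} and by intrinsic conformal metrics \cite{Lee21}.

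The aim of this note is to prove the theorem of \cite{BC} with none of these tools. A logarithmic weight around a ball separates it cheaply from everything far away on its own scale. The difficulty is that any number of tiny balls may lie nearby, and the magic lemma serves to locate them. We never locate them. Only boundedly many \emph{larger} balls can lie nearby, so from any set of balls we can select a fixed proportion in which every pair is separated by the weight of its \emph{smaller} member. The maximum of these weights then gives the selected balls disjoint neighborhoods. Being disjoint, these neighborhoods have on average few vertices and little energy, which is what parabolicity requires.

Several of the ingredients are borrowed. Logarithmic weights on packings are classical, see \cite{HS}. Taking the smallest ball first is a standard way to find independent sets in disk graphs \cite{MBHRR}. The pigeonhole principle over disjointly supported test functions appears in eigenvalue bounds \cite{Ko} and, for graph limits, in \cite{Lee21}. The closest earlier statement to our Proposition \ref{finite} is the planar estimate \cite[Lemma 3.6]{GN}, and we pass to the limit through a local quantity as is done there and in \cite{B26}. What appears to be new is the use of the greedy selection and of a single common weight in place of the magic lemma.

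\section{Notations and terminology}

Throughout, $d\geq 2$ is an integer, graphs are connected and locally finite, and paths are self-avoiding.

\subsection{Packings}

A \emph{sphere packing} in $\R^d$ is a family $(B_v, v\in V)$ of closed balls, with centers $C_v$ and radii $r_v>0$, whose interiors are pairwise disjoint. Its \emph{tangency graph} has vertex set $V$, two vertices being adjacent when their balls are tangent.

\begin{defi}
A graph is \emph{$M$-uniform in dimension $d$} if it is the tangency graph of a sphere packing in $\R^d$ such that $r_u\leq Mr_v$ for all adjacent $u,v$.
\end{defi}

Increasing $M$ weakens this condition, so we always take $M\geq 1$.

\subsection{$d$-parabolicity}\label{dpot}

Let $G=(V,E)$ be a graph. For a \emph{weight} $m:V\to[0,\infty)$ and a path $\gamma$, write
$$\op{Length}_m(\gamma)=\sum_{u\in\gamma}m(u),\qquad \|m\|_d^d=\sum_{u\in V}m(u)^d .$$
We call $\|m\|_d^d$ the \emph{energy} of $m$. For $s\in\{1,2,\dots,\infty\}$, let $\Gamma_s(v)$ be the set of paths that start at $v$ and have $s$ vertices. Its \emph{$d$-vertex extremal length} is
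$$L_s(G,v)=\sup_{0<\|m\|_d<\infty}\ \inf_{\gamma\in\Gamma_s(v)}\frac{\op{Length}_m(\gamma)^d}{\|m\|_d^d},$$
with $\inf\varnothing=\infty$. The graph is \emph{$d$-parabolic} if $L_\infty(G,v)=\infty$ for some (equivalently, every) vertex $v$.

We need two immediate properties. First, $L_s(G,v)$ is nondecreasing in $s\in\{1,2,\dots,\infty\}$, since a longer path begins with a shorter one. Second, for finite $s$ it depends only on the rooted ball of radius $s$ around $v$ in $G$. Indeed the paths of $\Gamma_s(v)$ stay in this ball, and weight placed outside it only adds energy.

\subsection{Limits of graphs}

Random rooted graphs $(G_n,o_n)$ \emph{converge in distribution} to $(G,o)$ if, for every $s$, the law of the rooted ball of radius $s$ around $o_n$, taken up to isomorphism, converges to that of the ball of radius $s$ around $o$. A random rooted graph is \emph{unbiased} if it is almost surely finite and, given the graph, its root is a uniform vertex.

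\begin{thm}[Benjamini and Curien \cite{BC}]\label{dpara}
Fix $M$ and $d$. Suppose that the unbiased random rooted graphs $(G_n,o_n)$ are almost surely $M$-uniform in dimension $d$ and converge in distribution to $(G,o)$. Then $G$ is almost surely $d$-parabolic.
\end{thm}

\section{Proof of Theorem \ref{dpara}}

The proof has three steps.
\begin{enumerate}
\item We attach a logarithmic weight to each ball of a finite packing.
\item We combine these weights to show that few vertices have small extremal length.
\item We let $n\to\infty$.
\end{enumerate}

For the first two steps, fix a finite graph $G=(V,E)$, an $M$-uniform packing of it in $\R^d$, and an integer $k\geq 8M$. For $u,v\in V$ let
$$D_v(u)=|C_u-C_v|+r_u,$$
the radius of the smallest ball centered at $C_v$ that contains $B_u$. Then $D_v(v)=r_v$ and $D_v(u)\geq\max(r_u,r_v)$. The balls have disjoint interiors, so comparing volumes gives
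\begin{equation}\label{vol}
\sum_{u\,:\,D_v(u)\leq t}r_u^d\leq t^d\qquad\text{for all }t>0.
\end{equation}
Define
$$N_v=\{u\in V: D_v(u)<e^kr_v\},\qquad m_v(u)=\frac{r_u}{D_v(u)}\,\mathbf 1_{N_v}(u).$$
Note that $v\in N_v$ and $0\leq m_v\leq m_v(v)=1$.

\begin{lem}\label{log}
For every $v\in V$:
\begin{enumerate}[(1)]
\item at most $e^{dk}$ vertices $u\in N_v$ satisfy $r_u\geq r_v$;
\item $\|m_v\|_d^d\leq e^dk$;
\item every path from $v$ to a vertex outside $N_v$ has $m_v$-length at least $k/(2M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply \eqref{vol} with $t=e^kr_v$.

(2) The set $N_v$ is the union of the shells $\{u: e^{j-1}r_v\leq D_v(u)<e^jr_v\}$ for $1\leq j\leq k$. By \eqref{vol}, the $j$-th shell contributes at most $(e^jr_v)^d/(e^{j-1}r_v)^d=e^d$ to the energy.

(3) If $u\in N_v$ and $u'$ is adjacent to $u$, then $|C_{u'}-C_u|=r_u+r_{u'}$, whence
$$D_v(u')\leq D_v(u)+2r_{u'}\leq D_v(u)\bigl(1+2Mm_v(u)\bigr)\leq D_v(u)\,e^{2Mm_v(u)}.$$
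Multiply these inequalities along the path $\gamma$, up to its first vertex $w\notin N_v$. This gives $e^k\leq D_v(w)/D_v(v)\leq e^{2M\op{Length}_{m_v}(\gamma)}$.
\end{proof}

From now on, $c=\frac12(8eM)^{-d}$.

\begin{pro}\label{finite}
For every integer $s\geq1$, the set $A=\{v\in V: L_s(G,v)<ck^{d-1}\}$ has at most $2e^{dk}|V|/s$ elements.
\end{pro}

\begin{proof}
We may assume that $A$ is not empty. Select a vertex $v\in A$ of smallest radius, discard the vertices of $A$ that lie in $N_v$ (including $v$), and repeat with the remaining vertices until none is left. Let $S$ be the set of selected vertices. By Lemma \ref{log}(1), each round discards at most $e^{dk}$ vertices, so
\begin{equation}\label{many}
|A|\leq e^{dk}|S|.
\end{equation}
Put $m=\max_{v\in S}m_v$. Then $m\leq1$, and $\|m\|_d^d\leq e^dk|S|$ by Lemma \ref{log}(2). If $u$ is selected after $v$, then $u\notin N_v$. Hence, by Lemma \ref{log}(3), every path joining two distinct vertices of $S$ has $m$-length at least $k/(2M)$.

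For $v\in S$, let $U_v$ be the set of vertices reached from $v$ by a path of $m$-length less than $k/(4M)$. It contains $v$, because $m(v)=1<k/(4M)$. The sets $U_v$ are pairwise disjoint, since two such paths with a common endpoint would together contain a path of $m$-length less than $k/(2M)$ between two vertices of $S$. The weights $m'_v=m\mathbf 1_{U_v}$ therefore have total energy at most $e^dk|S|$, and so at least half of the vertices $v\in S$ satisfy
\begin{equation}\label{cheap}
\|m'_v\|_d^d\leq 2e^dk.
\end{equation}

We claim that $|U_v|\geq s$ for each such $v$. If not, every $\gamma\in\Gamma_s(v)$ leaves $U_v$. The part of $\gamma$ up to and including its first vertex outside $U_v$ has $m$-length at least $k/(4M)$, and that last vertex contributes at most $1$. Thus
$$\op{Length}_{m'_v}(\gamma)\geq\frac{k}{4M}-1\geq\frac{k}{8M}.$$
With \eqref{cheap} this gives $L_s(G,v)\geq (k/(8M))^d/(2e^dk)=ck^{d-1}$, contrary to $v\in A$.

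So $V$ contains at least $|S|/2$ disjoint sets of size at least $s$. Hence $|S|\leq 2|V|/s$, and \eqref{many} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dpara}]
Fix integers $k\geq 8M$ and $s\geq1$. Conditioning on $G_n$ and applying Proposition \ref{finite}, we see that the event $\{L_s(G_n,o_n)<ck^{d-1}\}$ has probability at most $2e^{dk}/s$. This event depends only on the ball of radius $s$ around the root, so the limit $(G,o)$ satisfies
\begin{equation}\label{limit}
\mathbb P\bigl(L_s(G,o)<ck^{d-1}\bigr)\leq\frac{2e^{dk}}{s}.
\end{equation}
Since $L_\infty\geq L_s$, letting $s\to\infty$ shows that $L_\infty(G,o)\geq ck^{d-1}$ almost surely. This holds for every integer $k\geq 8M$, and $d\geq2$, so $L_\infty(G,o)=\infty$ almost surely.
\end{proof}

\section{A quantitative application}

Inequality \eqref{limit} also gives a rate. For the growth of the effective resistance in the planar case, compare \cite[Theorem 3.1]{GN}.

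\begin{cor}\label{rate}
Under the hypotheses of Theorem \ref{dpara}, almost surely
$$\liminf_{s\to\infty}\frac{L_s(G,o)}{(\log s)^{d-1}}\geq\frac{c}{(2d)^{d-1}}.$$
\end{cor}

\begin{proof}
Let $s_k=\lceil e^{2dk}\rceil$. By \eqref{limit} and the Borel--Cantelli lemma, almost surely $L_{s_k}(G,o)\geq ck^{d-1}$ for all large $k$. For $s_k\leq s<s_{k+1}$ we have $L_s\geq L_{s_k}$, and $\log s\sim 2dk$ as $k\to\infty$.
\end{proof}

\begin{rqe}
The order $(\log s)^{d-1}$ cannot be improved. The lattice $\Z^d$ is the limit of large boxes, which are $1$-uniform in dimension $d$. As in \cite{LP}, let $\gamma\in\Gamma_s(0)$ be the random path that records the numbers of draws of each color in a P\'olya urn started with one ball of each of $d$ colors. After $j$ steps it is uniform on the $a_j=\binom{j+d-1}{d-1}$ points of $\Z_{\geq0}^d$ with coordinate sum $j$. By H\"older's inequality, every weight $m$ satisfies
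$$\mathbb E\bigl[\op{Length}_m(\gamma)\bigr]\leq\|m\|_d\Bigl(\sum_{j<s}a_j^{-1/(d-1)}\Bigr)^{(d-1)/d}.$$
Since $a_j\geq (j+1)^{d-1}/(d-1)!$, we get $L_s(\Z^d,0)=O\bigl((\log s)^{d-1}\bigr)$.
\end{rqe}

\section{An open problem}

Uniformity was used only in Lemma \ref{log}(3), to prevent a path from crossing many scales in one step. Lee \cite{Lee18} shows that a bound on the degrees is enough for the conclusion of Theorem \ref{dpara}. The argument above does not cover that extension.

\begin{ques}
Can the greedy selection be adapted to packings with no bound on the ratio of tangent radii, assuming only that the limit graph is locally finite?
\end{ques}

\end{document}
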